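\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tk}{\tilde{\kappa}}
\DeclareMathOperator{\ind}{ind}

\title{Projectively Anosov thermostats with conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the no-conjugate-points hypothesis from the characterization of projectively Anosov thermostats due to Echevarría Cuesta and Marshall Reber. The Green bundles of an arbitrary thermostat exist and are transverse everywhere if and only if it is projectively Anosov and no orbit has infinitely many conjugate points. The last condition is automatic on the $2$-sphere and for reversible thermostats, and it can fail on every other surface. We also show that Klingenberg's theorem does not extend to this setting: every closed oriented surface carries a projectively Anosov thermostat with conjugate points. These can lie on a closed orbit exactly when the genus is positive, and on all orbits exactly when the genus is one.
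\end{abstract}

\maketitle

\section{Introduction}

A thermostat describes a particle that travels along a surface at unit speed while a velocity-dependent force bends its path. Such systems usually dissipate volume, and the form of hyperbolicity best suited to them is a dominated splitting. This paper determines how that property interacts with conjugate points.

Let $(M,g)$ be a closed connected oriented Riemannian surface with Gaussian curvature $K_g$ and unit tangent bundle $\pi:SM\to M$. Write $X$ for the geodesic vector field, $V$ for the vertical vector field, and $H\coloneqq[V,X]$. A function $\lambda\in\mathcal C^\infty(SM,\R)$ defines the \emph{thermostat} $(M,g,\lambda)$, whose flow $\varphi_t$ is generated by
$$F\coloneqq X+\lambda V.$$
Its orbits project to the solutions of $\nabla_{\dot\gamma}\dot\gamma=\lambda(\gamma,\dot\gamma)J\dot\gamma$, where $J$ is the rotation by $\pi/2$. The thermostat is \emph{reversible} if $\lambda\circ\mathcal F=-\lambda$, where $\mathcal F(x,v)\coloneqq(x,-v)$. It is \emph{projectively Anosov} if the bundle $Q\coloneqq T(SM)/\R F$ splits into invariant line bundles $\mathcal E_s\oplus\mathcal E_u$ such that, for some $C\geq1$ and $0<\rho<1$,
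\begin{equation}\label{eq:dominated}
\|d\varphi_t|_{\mathcal E_s(v)}\|\,\|d\varphi_{-t}|_{\mathcal E_u(\varphi_t(v))}\|\leq C\rho^t,\qquad v\in SM,\ t\geq0.
\end{equation}

Echevarría Cuesta and Marshall Reber extended Eberlein's criterion \cite{Eb} by proving that a thermostat \emph{without conjugate points} is projectively Anosov if and only if its Green bundles are transverse everywhere \cite[Theorem 1.6]{EM1}. Anosov geodesic flows have no conjugate points by Klingenberg's theorem \cite{Kl}, and neither do Anosov thermostats \cite[Lemma 4.1]{DP}. The authors of \cite{EM1} therefore asked whether a projectively Anosov thermostat can have conjugate points at all. The best result we know of is in their sequel: for a \emph{reversible} projectively Anosov thermostat, no \emph{non-wandering} orbit has conjugate points \cite[Theorem 1.2]{EM2}. That paper leaves open the general question, the non-reversible case of its theorem, and the existence of a projectively Anosov thermostat on the $2$-sphere. We settle all three.

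\subsection{Green bundles in the presence of conjugate points}

As in \cite{EM1}, the linearized flow along an orbit is governed by the Jacobi equation
\begin{equation}\label{eq:jacobi}
\ddot z+\tk z=0,\qquad \tk\coloneqq\pi^*K_g-H\lambda+\lambda^2+\frac{FV\lambda}{2}-\frac{(V\lambda)^2}{4}.
\end{equation}
Two times are conjugate if a non-trivial solution vanishes at both. Define the \emph{index} $\ind(v)\in\{0,1,\dots,\infty\}$ by letting $\ind(v)+1$ be the supremum of the number of zeros of a non-trivial solution along the orbit of $v$. Thus $\ind(v)=0$ means that this orbit has no conjugate points. The \emph{Green bundles} at $v$ are the lines in $Q(v)$ given by
$$G_s(v)\coloneqq\lim_{t\to\infty}d\varphi_{-t}\big(\R V(\varphi_t(v))\big),\qquad G_u(v)\coloneqq\lim_{t\to\infty}d\varphi_{t}\big(\R V(\varphi_{-t}(v))\big),$$
whenever the limits exist. Their annihilators are the bundles $G^*_{s/u}$ of \cite{EM1}.

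\begin{theorem}\label{thm:criterion}
Let $(M,g,\lambda)$ be a thermostat, possibly with conjugate points.
\begin{enumerate}
\item[(a)] It is projectively Anosov if and only if \eqref{eq:jacobi} has no non-trivial bounded solution along any orbit.
\item[(b)] The Green bundles exist and are transverse at every point if and only if it is projectively Anosov and every orbit has finite index. In that case, $G_{s/u}=\mathcal E_{s/u}$.
\item[(c)] Suppose that $M$ is a sphere or that the thermostat is reversible. Then it is projectively Anosov if and only if the Green bundles exist and are transverse at every point. When this holds, the index is bounded on $SM$ and vanishes on the chain recurrent set.
\end{enumerate}
\end{theorem}

Part (b) reduces to \cite[Theorem 1.6]{EM1} when the index is identically zero, and part (c) contains \cite[Theorem 1.2]{EM2}. Part (a) is an instance of a classical criterion for $\mathrm{SL}(2,\R)$-cocycles, which goes back to Sacker and Sell \cite{SS} (see \cite[Theorem 1.2]{DFLY}). For part (c), we study the set where $\mathcal E_s$ is vertical. This is the method of Anosov and Mañé (see \cite{Ma} and the history in \cite{AM}), and its combination with reversibility comes from \cite{EM2}.

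\subsection{The failure of Klingenberg's theorem}

Most of the paper is devoted to the next result. It shows that Theorem \ref{thm:criterion} covers new systems on every surface, and that the hypothesis of part (c) cannot be dropped on any surface of positive genus.

\begin{theorem}\label{thm:realization}
Let $(M,g)$ be any closed connected oriented Riemannian surface.
\begin{enumerate}
\item[(a)] It carries a reversible projectively Anosov thermostat with conjugate points.
\item[(b)] It carries a projectively Anosov thermostat with conjugate points along a closed orbit if and only if $M$ is not a sphere.
\item[(c)] It carries a projectively Anosov thermostat with conjugate points along every orbit if and only if $M$ is a torus.
\item[(d)] If the genus is at least two, it carries a reversible projectively Anosov thermostat without conjugate points which is not Anosov.
\end{enumerate}
\end{theorem}

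A closed orbit with conjugate points has infinite index, by Sturm's separation theorem. Hence the equivalence in Theorem \ref{thm:criterion}(c) holds for every $\lambda$ on $(M,g)$ if and only if $M$ is a sphere. There, the example is an explicit Gaussian thermostat. Recall from \cite{EM1} the \emph{thermostat curvature} $\mathbb K\coloneqq\pi^*K_g-H\lambda+\lambda^2+FV\lambda$.

\begin{theorem}\label{thm:sphere}
On the round sphere $\mathbb S^2\subset\R^3$, fix a unit vector $e$ and a number $\eta\geq5$, and let $\lambda(x,v)\coloneqq\eta\langle e\times x,Jv\rangle$. This thermostat is reversible and projectively Anosov, and it satisfies $\mathbb K=1$. The two orbits that run along the equator have index $0$, and all other orbits have index $1$.
\end{theorem}

These theorems answer the first three questions of \cite[\S1.3]{EM1}. The second of them asks only for some projectively Anosov flow on $S\mathbb S^2$, and in that form it also follows from the work of Asaoka, Dufraine and Noda \cite{ADN}. The third is answered by Theorem \ref{thm:realization}(d), through a derived-from-Anosov bifurcation. Latosinski and Pujals \cite{LP} had already remarked that Gaussian thermostats can be derived from Anosov, and we include (d) because it falls out of the proof of (a).

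We arrive at the following picture.
$$\text{Anosov}\ \Rightarrow\ \begin{array}{c}\text{no conjugate points and}\\ \text{transverse Green bundles}\end{array}\ \Rightarrow\ \begin{array}{c}\text{transverse}\\ \text{Green bundles}\end{array}\ \Rightarrow\ \begin{array}{c}\text{projectively}\\ \text{Anosov}\end{array}$$
The first implication is strict in every positive genus (for the torus, see \cite[\S4]{EM1}). The second is strict on every surface. The third is strict exactly when the genus is positive.

\subsection{Remaining questions}

All of our examples have wandering points.

\smallskip
\noindent\textit{Question.} Can a projectively Anosov thermostat have conjugate points if its flow is chain recurrent?
\smallskip

By Theorem \ref{thm:criterion}(c), such a system would be non-reversible and of positive genus. Next, only our example on the sphere is Gaussian.

\smallskip
\noindent\textit{Question.} Is there a projectively Anosov Gaussian thermostat with conjugate points on a surface of positive genus?

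\subsection{Organization of the paper}

In \S\ref{sec:green}, we prove Theorem \ref{thm:criterion} and the two obstructions in Theorem \ref{thm:realization}. In \S\ref{sec:explicit}, we give explicit examples on the sphere and the torus. In \S\ref{sec:reversible}, we create conjugate points inside the basin of an attracting closed orbit, which yields parts (a) and (d) of Theorem \ref{thm:realization}. In \S\ref{sec:higher}, we complete part (b) by a gluing construction.

\section{Conjugate points and Green bundles}\label{sec:green}

\subsection{Dynamics on the quotient bundle}

Put $\kappa_0\coloneqq\pi^*K_g-H\lambda+\lambda^2$. The structure equations give
$$[F,V]=-H-(V\lambda)V,\qquad [F,H]=-\lambda F+\kappa_0V.$$
It follows that, for $\zeta\in Q(v)$, we have $d\varphi_t(\zeta)=yH+\dot yV$ with
\begin{equation}\label{eq:undamped}
\ddot y-(V\lambda)\dot y+\kappa_0y=0.
\end{equation}
Let $m(t)\coloneqq\exp\big(-\frac12\int_0^tV\lambda(\varphi_\tau(v))\,d\tau\big)$. Then $z\coloneqq my$ solves \eqref{eq:jacobi}, and
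$$d\varphi_t(\zeta)=m^{-1}\Big(z\big(H+\tfrac12(V\lambda)V\big)+\dot zV\Big).$$
We use this formula to identify $\zeta$ with the solution $z$ and with its initial data $(z(0),\dot z(0))$. The vector $d\varphi_t(\zeta)$ is vertical exactly when $z(t)=0$. Up to a scalar factor, $d\varphi_t$ is the cocycle $\Gamma_t(v)\in\mathrm{SL}(2,\R)$ that sends $(z(0),\dot z(0))$ to $(z(t),\dot z(t))$. Since $\tk$ is bounded, $z$ is bounded on a half-line if and only if $(z,\dot z)$ is.

If the thermostat is reversible, then $\mathcal F_*F=-F$ and $\tk\circ\mathcal F=\tk$. In that case, $z(t)$ is a solution along the orbit of $v$ if and only if $z(-t)$ is one along the orbit of $\mathcal F(v)$.

\begin{lemma}\label{lem:green}
The line $G_s(v)$ exists if and only if the non-trivial solutions along the orbit of $v$ have finitely many zeros in $[0,\infty)$. If it exists, it contains every solution that is bounded on $[0,\infty)$. The same holds for $G_u(v)$ and $(-\infty,0]$.
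\end{lemma}

\begin{proof}
Let $z_1,z_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. The line $d\varphi_{-t}(\R V(\varphi_t(v)))$ consists of the solutions vanishing at $t$, so it is spanned by $(z_2(t),-z_1(t))$. The Wronskian is non-zero, so this line turns strictly monotonically with $t$. It therefore converges if and only if it makes finitely many turns, that is, if and only if $z_2$ has finitely many positive zeros. By Sturm's separation theorem, we may replace $z_2$ by any non-trivial solution.

Now let $z$ be bounded and nowhere zero on $[t_0,\infty)$, and put $I(t)\coloneqq\int_{t_0}^tz^{-2}$. On that half-line, $z(t)(1-I(t)/I(T))$ is a solution vanishing at $T$. Since $I(T)\to\infty$, it converges to $z$ as $T\to\infty$. Hence $z\in G_s(v)$.
\end{proof}

\subsection{Bounded solutions}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(a) and (b)]
Suppose that \eqref{eq:dominated} holds. A dominated splitting is continuous \cite[Appendix B]{BDV}, so the angle between $\mathcal E_s$ and $\mathcal E_u$ is bounded below. As $\det\Gamma_t=1$, the product $\|\Gamma_t|_{\mathcal E_s}\|\,\|\Gamma_t|_{\mathcal E_u}\|$ stays between two positive constants. Together with \eqref{eq:dominated}, this shows that $\Gamma_t$ contracts $\mathcal E_s$ and expands $\mathcal E_u$ exponentially. So no non-trivial solution is bounded.

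Conversely, suppose that no non-trivial solution is bounded. By compactness, there is $T>0$ such that
\begin{equation}\label{eq:doubling}
\max_{|t|\leq T}|\Gamma_t(v)\zeta|>2|\zeta|\qquad\text{for all }v\in SM\text{ and }\zeta\neq0.
\end{equation}
Let $C$ bound $\|\Gamma_t\|$ for $|t|\leq T$. Choose unit vectors $\zeta_n$ with $|\Gamma_n(v)\zeta_n|\leq1$. By \eqref{eq:doubling}, the maximum of $|\Gamma_t(v)\zeta_n|$ over $[0,n]$ is attained within distance $T$ of an endpoint, so it is at most $C$. Passing to a limit, we see that the space $\mathcal E_s(v)$ of solutions bounded on $[0,\infty)$ is non-zero. The same is true of the space $\mathcal E_u(v)$ of solutions bounded on $(-\infty,0]$. They meet trivially, so they are complementary invariant lines.

For $\zeta\in\mathcal E_s(v)$, let $S(t)\coloneqq\sup_{\tau\geq t}|\Gamma_\tau(v)\zeta|$. By \eqref{eq:doubling}, $S(t+T)\leq S(t)/2$. In particular $S(0)\leq C|\zeta|$, and therefore $|\Gamma_t(v)\zeta|\leq2C\,2^{-t/T}|\zeta|$ for $t\geq0$. The symmetric estimate holds on $\mathcal E_u$, and \eqref{eq:dominated} follows. This proves (a).

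By Lemma \ref{lem:green}, both Green bundles exist at $v$ if and only if $\ind(v)<\infty$, and then every bounded solution lies in $G_s(v)\cap G_u(v)$. So if they exist and are transverse everywhere, the flow is projectively Anosov by (a). If the flow is projectively Anosov and the index is finite everywhere, the same lemma gives $G_{s/u}=\mathcal E_{s/u}$. This proves (b).
\end{proof}

\subsection{Counting conjugate points}

The \emph{angle} of a line in $Q$ is the number $\vartheta\in\R/\pi\Z$ such that the line is spanned by $(z,\dot z)=(\sin\vartheta,\cos\vartheta)$. Along an orbit, the angle of an invariant line satisfies
\begin{equation}\label{eq:prufer}
\dot\vartheta=\cos^2\vartheta+\tk\sin^2\vartheta.
\end{equation}
A real lift of it thus crosses $\pi\Z$ only upwards, and with speed one. For a projectively Anosov thermostat, let $\vartheta_{s/u}:SM\to\R/\pi\Z$ be the angles of $\mathcal E_{s/u}$, and let $\Lambda\coloneqq\vartheta_s^{-1}(0)$.

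\begin{lemma}\label{lem:count}
For a projectively Anosov thermostat, $\ind(v)=\#\{t\in\R\mid\varphi_t(v)\in\Lambda\}$.
\end{lemma}

\begin{proof}
The right-hand side is the number $n$ of zeros of a solution $z_s$ spanning $\mathcal E_s(v)$. Sturm's separation theorem gives $\ind(v)\leq n$, with equality if $n=0$ or $n=\infty$. Otherwise, let $z$ be a solution independent of $z_s$. After the last zero of $z_s$, the derivative of $z/z_s$ is a non-zero multiple of $z_s^{-2}$, so $z/z_s$ tends monotonically to $\pm\infty$. For small $\varepsilon$ of the appropriate sign, $z_s+\varepsilon z$ then has a zero near each zero of $z_s$, and one more at a large time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}(c)]
In view of part (b), it suffices to assume that the flow is projectively Anosov and to prove the two claims about the index.

We first show that the class $[\vartheta_s]\in H^1(SM;\Z)$ vanishes. If $M$ is a sphere, the whole group vanishes. If the thermostat is reversible, then $\vartheta_s\circ\mathcal F=-\vartheta_u$. The flip is homotopic to the identity, and $\vartheta_s$ is homotopic to $\vartheta_u$ because the two never agree. So $[\vartheta_s]=-[\vartheta_s]$, and $H^1(SM;\Z)$ has no torsion.

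Hence $\vartheta_s$ has a continuous lift $\tilde\vartheta:SM\to\R$. An orbit meets each level $\{\tilde\vartheta=j\pi\}$ at most once, and only finitely many of these levels are non-empty. By Lemma \ref{lem:count}, the index is bounded. Moreover, for $t\geq1$, the map $\varphi_t$ sends $U\coloneqq\{\tilde\vartheta\geq j\pi\}$ into the compact subset $\varphi_1(U)$ of $\{\tilde\vartheta>j\pi\}$. Thus no point of $\Lambda$ is chain recurrent. The chain recurrent set is invariant, so the index vanishes on it.
\end{proof}

In particular, a projectively Anosov thermostat on the sphere has no conjugate points along closed orbits. This is the obstruction in Theorem \ref{thm:realization}(b). The obstruction in part (c) is the following.

\begin{proposition}\label{prop:obstruction}
If every orbit of a projectively Anosov thermostat has conjugate points, then $M$ is a torus.
\end{proposition}

\begin{proof}
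Every orbit meets $\Lambda$, and by \eqref{eq:prufer} a crossing persists for nearby orbits. By compactness, there is $T>0$ such that every orbit segment of length $T$ meets $\Lambda$ at least twice. Along such a segment, a lift of $\vartheta_s$ increases by at least $\pi$. Take a smooth map $\vartheta:SM\to\R/\pi\Z$ within $\pi/4$ of $\vartheta_s$, and set
$$\bar\vartheta(v)\coloneqq\vartheta(v)+\frac1T\int_0^T\!\!\int_0^tF\vartheta(\varphi_\tau(v))\,d\tau\,dt.$$
Then $F\bar\vartheta(v)=\frac1T\int_0^TF\vartheta(\varphi_t(v))\,dt>0$. So $\bar\vartheta$ is a fibration over the circle with fibers transverse to $F$. The tangent bundle of a fiber is isomorphic to the restriction of the trivial bundle $Q$, so the fibers are unions of tori. Therefore $\pi_1(SM)$ is infinite and solvable. The first property excludes the sphere, and the second excludes genus at least two.
\end{proof}

\subsection{Recognizing thermostats}

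\begin{lemma}\label{lem:normalize}
Let $Y$ be a vector field on the unit tangent bundle of an oriented Riemannian surface. Suppose that $d\pi(Y)$ never vanishes and that $\Psi\coloneqq d\pi(Y)/|d\pi(Y)|$ restricts to a diffeomorphism of each fiber. Then $\Psi_*Y$ is a positive multiple of the generator of a thermostat.
\end{lemma}

\begin{proof}
By construction, $d\pi(\Psi_*Y(v))=r(v)v$ with $r>0$. So $r^{-1}\Psi_*Y-X$ is vertical.
\end{proof}

The hypothesis holds whenever $Y$ is sufficiently $\mathcal C^1$-close to the generator of a thermostat. Fiber-preserving diffeomorphisms and smooth time changes affect neither the index nor the projectively Anosov property.

The same argument applies to the radial projection between the unit tangent bundles of two metrics, which also commutes with the flip. It therefore suffices to construct the examples of Theorem \ref{thm:realization} for one metric in each genus.

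\section{Examples on the $2$-sphere and the $2$-torus}\label{sec:explicit}

\subsection{The $2$-sphere}

We use a monotone quadratic form, as in \cite{Wo,MP}. In those papers the form is adapted to the vertical line. Here it cannot be, since there are conjugate points.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $a\coloneqq\langle e,x\rangle$, $b\coloneqq\langle e,v\rangle$ and $c\coloneqq\langle e,Jv\rangle$, where $Jv=x\times v$. Then $a^2+b^2+c^2=1$ and $\lambda=-\eta b$, which is odd. We have $X(a,b,c)=(b,-a,0)$ and $V(a,b,c)=(0,c,-b)$, so $Hb=0$ and $V\lambda=-\eta c$. Along the flow,
$$\dot a=b,\qquad\dot b=-a-\eta bc,\qquad\dot c=\eta b^2.$$
It follows that $\mathbb K=1$ and $\tk=1+\frac12\eta^2b^2-\frac14\eta^2c^2$.

Let $z$ be a non-trivial solution of \eqref{eq:jacobi} and put $Z\coloneqq\dot z+\frac12\eta cz$. Differentiating gives
$$\dot Z=-z+\tfrac12\eta cZ,\qquad\ddot Z+\hat\kappa Z=0,\qquad\hat\kappa\coloneqq1-\tfrac12\eta^2b^2-\tfrac14\eta^2c^2.$$
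In particular, $(Z,\dot Z)$ never vanishes. Let $G\coloneqq2ab$. Using $|a|\leq1$, $2|bc|\leq b^2+c^2$ and $\eta\geq5$, we get
\begin{align*}
\dot G+G^2+\hat\kappa&=-a^2+\big(3+4a^2-\tfrac12\eta^2\big)b^2+\big(1-\tfrac14\eta^2\big)c^2-2\eta abc\\
&\leq-a^2+\big(7+\eta-\tfrac12\eta^2\big)b^2+\big(1+\eta-\tfrac14\eta^2\big)c^2\leq-\tfrac14.
\end{align*}
Hence $q\coloneqq Z(\dot Z-GZ)$ satisfies
$$\dot q=(\dot Z-GZ)^2-(\dot G+G^2+\hat\kappa)Z^2\geq(\dot Z-GZ)^2+\tfrac14Z^2\geq|q|,$$
and $\dot q>0$. So $q$ is unbounded, and therefore so is $z$. By Theorem \ref{thm:criterion}(a), the thermostat is projectively Anosov.

Since $q$ is strictly increasing, $Z$ vanishes at most once. Let $w(t)\coloneqq\exp(-\frac12\eta\int_0^tc)$. The derivative of $z/w$ is $Z/w$, so Rolle's theorem shows that the index is at most $1$.

On the two equatorial orbits $\{c=\pm1\}$, we have $\tk<0$, so the index is $0$. On any other orbit, $c$ is non-decreasing and $|c|<1$. Its limit sets are invariant subsets of $\{b=0\}$, and hence of $\{c=\pm1\}$. Thus $c\to\pm1$ as $t\to\pm\infty$, and $w$ decays exponentially at both ends. Since $\ddot w+\tk w=w$, we obtain
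$$\int_\R(\dot w^2-\tk w^2)\,dt=-\int_\R w^2\,dt<0.$$
After cutting off $w$, the index form is negative on a compactly supported function. The orbit therefore has conjugate points.
\end{proof}

\subsection{The $2$-torus}

The next example superimposes a slow drift on the circular orbits of a constant magnetic field. The drift is in the spirit of the $\mathbb T^2\times I$-models of Noda \cite{No}.

\begin{proposition}\label{prop:torus}
The flat torus $\R^2/(2\pi\Z)^2$ carries a projectively Anosov thermostat which has closed orbits and for which every orbit has infinite index.
\end{proposition}

\begin{proof}
Let $(x,s)$ be the coordinates on the torus, and let $\theta$ be the angle measured from $\partial_x$. Put $\xi\coloneqq x-\sin\theta$ and $\sigma\coloneqq s+\cos\theta$. For a small rational $\varepsilon>0$, Lemma \ref{lem:normalize} applies to
$$Y\coloneqq(\cos\theta-\varepsilon\sin\xi)\partial_x+(\sin\theta+\varepsilon\cos\xi)\partial_s+\partial_\theta.$$
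In the global coordinates $(\xi,\sigma,\theta)$, we have $Y=\partial_\theta+\varepsilon(-\sin\xi\,\partial_\xi+\cos\xi\,\partial_\sigma)$. The vectors
$$e_1\coloneqq\cos\tfrac\xi2\,\partial_\xi+\sin\tfrac\xi2\,\partial_\sigma,\qquad e_2\coloneqq-\sin\tfrac\xi2\,\partial_\xi+\cos\tfrac\xi2\,\partial_\sigma$$
span well-defined line fields, and a computation gives
$$[Y,e_1]=\varepsilon\cos^2\tfrac\xi2\;e_1,\qquad[Y,e_2]=-\varepsilon\sin^2\tfrac\xi2\;e_2.$$
Both line fields are thus invariant, and the ratio of their expansion factors after time $t$ is $e^{-\varepsilon t}$. So the flow is projectively Anosov. The orbits in $\{\xi=0\}$ are closed.

Finally, $\partial_s$ commutes with $Y$ and is nowhere parallel to it. Modulo $Y$, it is vertical whenever $\cos\theta=\varepsilon\sin\xi$. This happens infinitely often on every orbit.
\end{proof}

Propositions \ref{prop:obstruction} and \ref{prop:torus} prove Theorem \ref{thm:realization}(c), as well as part (b) in genus one.

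\section{Reversible examples in positive genus}\label{sec:reversible}

We turn a closed orbit into a strong sink and prescribe $\tk$ along the orbits that fall into it. The strength of the sink is what makes this possible: the distance to it serves as a clock.

\begin{proof}[Proof of Theorem \ref{thm:realization}(a) and (d)]
Theorem \ref{thm:sphere} covers the sphere, so let the genus be positive.

\smallskip
\noindent\textit{The initial system.} In genus at least two, take a hyperbolic metric, a simple closed geodesic $\gamma$, and $\lambda_0\coloneqq0$, $a_0\coloneqq0$. On the torus, take a flat metric, a closed geodesic $\gamma$, and $\lambda_0\coloneqq-\frac23\sin3\psi$, $a_0\coloneqq1$, where $\psi$ is the angle with the direction of $\gamma$. In both cases, $\lambda_0$ is odd, $K_g=a_0^2-1$, and $\tk\leq-1$. Indeed, on the torus $\tk=-\frac{14}9\sin^23\psi-\cos^23\psi$.

In Fermi coordinates near $\gamma$, the metric is $f(x)^2ds^2+dx^2$ with $f=\cosh x$ or $f=1$. Let $\psi$ be the angle measured from $\partial_s$. On functions of $(x,\psi)$, we have $V=\partial_\psi$ and
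$$X=\sin\psi\,\partial_x+\frac{f'}f\cos\psi\,\partial_\psi,\qquad H=\cos\psi\,\partial_x-\frac{f'}f\sin\psi\,\partial_\psi.$$
Denote the closed orbit $\{x=\psi=0\}$ by $\dot\gamma$.

\smallskip
\noindent\textit{The profile.} Let $T\coloneqq2+2\pi$. Choose a smooth function $k:\R\to\R$, equal to $1$ outside $(0,T)$, and close in $L^1$ to the function that equals $-1$ on $[1,1+2\pi]$ and $1$ elsewhere. The solution of $\ddot z=kz$ that equals $e^{-t}$ for $t\geq T$ then has two zeros in $(0,T)$ and satisfies $z(0)\dot z(0)<0$. By Riccati comparison on $[T,\infty)$ and continuous dependence on $[0,T]$, there is $\delta>0$ with the following property.
\begin{itemize}
\item[($*$)] If $|\kappa+k|\leq\delta$ on $[0,\infty)$, then the solutions of $\ddot z+\kappa z=0$ that are bounded on $[0,\infty)$ form a line. The non-trivial ones vanish at least twice and satisfy $z(0)\dot z(0)<0$.
\end{itemize}

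\smallskip
\noindent\textit{The perturbation.} Let $A>1$, $\varepsilon\in(0,1)$ and $u_0$ be constants, to be chosen in this order. Set
$$w\coloneqq\psi+Ax,\qquad\rho\coloneqq\sqrt{x^2+w^2},\qquad u\coloneqq-\log\rho.$$
Choose $u_1>u_0$ and a smooth monotone function $a(u)$ with $|a'|,|a''|\leq\varepsilon$, equal to $a_0$ for $u\leq u_0$ and to $A$ for $u\geq u_1$. Put $\tau\coloneqq(u-u_1)/A$ and
$$P\coloneqq-2(a-a_0)\psi-(a^2-a_0^2)x+(k(\tau)-1)x.$$
The function $P$ is linear in $(x,\psi)$ near $\dot\gamma$, hence smooth. For large $u_0$, it is supported in the thin solid torus $\{\rho\leq e^{-u_0}\}$, which is disjoint from its image under the flip. We take the reversible thermostat
$$\lambda\coloneqq\lambda_0+P-P\circ\mathcal F.$$

In the estimates below, the constants in $O(\cdot)$ may depend on $k$ and $A$, but not on $\varepsilon$, $u_0$ or $u_1$. In the solid torus, with $\nu\coloneqq(k-a^2)x-2a\psi$, we have $\dot x=\psi+O(\rho^3)$, $\dot\psi=\nu+O(\rho^3)$, and
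\begin{equation}\label{eq:local-kappa}
\tk=-\partial_x\nu+\tfrac12F\partial_\psi\nu-\tfrac14(\partial_\psi\nu)^2+O(\rho).
\end{equation}

Where $u\leq u_1$, we have $k=1$. The derivatives of $u$ of order $j$ are $O(\rho^{-j})$, and $\dot x,\dot\psi=O(\rho)$. Thus
$$\partial_x\nu=1-a^2+O(\varepsilon),\qquad\partial_\psi\nu=-2a+O(\varepsilon),\qquad F\partial_\psi\nu=O(\varepsilon),$$
and so $\tk=-1+O(\varepsilon+\rho)$.

Where $u\geq u_1$, we have $a=A$. Put $N\coloneqq-k'(\tau)xw/(A\rho^2)$. Then
$$\partial_\psi\nu=-2A+N,\qquad\partial_x\nu=k-A^2-\frac{k'x^2}{A\rho^2}+AN.$$
The terms $A^2$ and $AN$ cancel in \eqref{eq:local-kappa}, leaving
$$\tk=-k(\tau)+\frac{k'x^2}{A\rho^2}-\frac{N^2}4+\frac{FN}2+O(\rho).$$
Here $\dot x=-Ax+w+O(\rho^3)$ and $\dot w=-Aw+kx+O(\rho^3)$. Consequently,
$$F\tau=1-\frac{(1+k)xw}{A\rho^2}+O(\rho^2).$$
The radial part of the vector field annihilates $xw/\rho^2$, so $F(xw/\rho^2)$ is bounded independently of $A$, up to an error $O(\rho^2)$. Altogether,
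$$|\tk+k(\tau)|+|F\tau-1|\leq C/A+O(\rho),$$
where $C$ depends only on $k$.

Let $U\coloneqq\{\rho<e^{-u_1}\}$. Taking $A$ large, then $\varepsilon$ small, and then $u_0$ large, we obtain two properties.
\begin{enumerate}
\item Outside $U\cup\mathcal F(U)$, we have $\tk\leq-1/2$. On $\dot\gamma$, we have $\tk=-1$.
\item Any orbit other than $\dot\gamma$ that meets $U$ enters it at a unique time $t_+$ and converges to $\dot\gamma$. Along it, $|\tk(t_++t)+k(t)|\leq\delta$ for all $t\geq0$.
\end{enumerate}
The last estimate is uniform in $t$ because $k$ is constant on $[T,\infty)$.

\smallskip
\noindent\textit{Conclusion.} By ($*$), the orbits in (2) have conjugate points. Suppose that $z$ is a non-trivial bounded solution along some orbit. Let $t_+$ be the time at which this orbit enters $U$ and $t_-$ the time at which it leaves $\mathcal F(U)$, with $t_\pm=\pm\infty$ if there is no such time. Then $t_-<t_+$. On $(t_-,t_+)$, we have $\tk\leq-1/2$, so $z\dot z$ is strictly increasing and satisfies $\frac{d}{dt}(z\dot z)\geq|z\dot z|$.

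We claim that $z\dot z<0$ on $(t_-,t_+)$. If $t_+$ is finite, this follows from ($*$). If $t_+=\infty$, it follows from the boundedness of $z\dot z$. By reversibility, we also have $z\dot z>0$ on $(t_-,t_+)$, a contradiction. Theorem \ref{thm:criterion}(a) now gives part (a).

For part (d), repeat the construction with $k\equiv1$. The same estimates give $\tk\leq-1/2$ everywhere, so there are neither conjugate points nor non-trivial bounded solutions. The closed orbit $\dot\gamma$ is attracting, so the flow is not Anosov.
\end{proof}

\section{Closed orbits with conjugate points in higher genus}\label{sec:higher}

It remains to prove Theorem \ref{thm:realization}(b) in genus at least two. We cut a hyperbolic surface along a short closed geodesic and insert a cylinder that orbits can cross in one direction only, making many loops as they do so. The cylinder consists of two mirror-image halves, joined so that the unstable line field coming from the first is transverse to the stable line field of the second. Joining pieces along transverse tori in this way is familiar from the construction of Anosov flows \cite{BBY} and of bi-contact structures \cite{Ho}. The additional difficulty here is that the result must be a thermostat.

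\subsection{Half of the model}

Choose smooth functions $h$ and $p$ on $\R$, then a large constant $B$, and then a smooth function $b$, with the following properties.
\begin{itemize}
\item For $x\leq1/2$, we have $h=\tanh x$ and $p=b=0$. For $x\geq3$, we have $h=0$, $p=1$ and $b=1/2$.
\item On $(0,\infty)$, we have $h+p>0$. The difference $h-p$ is positive on $(0,2)$ and negative on $(2,\infty)$, and $(h-p)'(2)=-\omega^2<0$.
\item We have $b>0$ on $(1/2,\infty)$ and $b=B$ on $[1,2]$.
\end{itemize}
Give $\R^2$ the metric $dx^2+f(x)^2ds^2$, where $f\coloneqq\exp\int_0^xh$. Let $\theta$ be the angle measured from $\partial_x$, and take $\lambda\coloneqq p-b\cos\theta$. The flow is given by $\dot s=f^{-1}\sin\theta$ and the \emph{reduced system}
\begin{equation}\label{eq:reduced}
\dot x=\cos\theta,\qquad\dot\theta=p-h\sin\theta-b\cos\theta.
\end{equation}
For $x\leq1/2$, this is the geodesic flow of the hyperbolic plane. There, $\tk=-1$ and $\frac{d^2}{dt^2}\sinh x=\sinh x$. The function $\tk$ is bounded and independent of $s$. We work modulo translations in $s$, and `fixed point' refers to \eqref{eq:reduced}.

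There are three fixed points: the saddles $(0,\pm\pi/2)$ and the point $o\coloneqq(2,\pi/2)$. Put $\psi\coloneqq\theta-\pi/2$. The eigenvalues $\nu_\pm$ at $o$ are the roots of $\nu^2-B\nu+\omega^2$, and the eigendirections are $\psi=\nu_\pm(2-x)$. For large $B$, we have $0<\nu_-<\pi<\nu_+$, so $o$ is a source. At $o$, we have $V\lambda=B$ and $\tk=\omega^2-B^2/4<0$. Define
$$\Delta\coloneqq\{0\leq x\leq2,\ 0\leq\psi\leq\pi\min(1,2-x)\},\qquad D\coloneqq\{x\leq0\}\cup\Delta,$$
and let $\Omega$ be the complement of $D$ in the cylinder $\R\times\R/2\pi\Z$.

\begin{lemma}\label{lem:portrait}
If $B$ is large enough, the following hold.
\begin{enumerate}
\item[(a)] Every backward half-orbit converges to a fixed point or has $x\to-\infty$.
\item[(b)] The set $D$ is backward invariant. If the backward orbit of a non-fixed point of $D$ is not contained in $\{x\leq0\}$, then $\cos\theta<0$ on it for all $t<0$, and it converges to $o$ at the weak rate $\nu_-$.
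\item[(c)] Every forward half-orbit in $\Omega$ has $x\to\infty$. At the points of $\Omega$ where $\cos\theta=0$, we have $\dot\theta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $I\coloneqq f\sin\theta-\int_0^xfp$ satisfies $\dot I=-fb\cos^2\theta\leq0$, and $I\to-\infty$ uniformly as $x\to\infty$. The limit set of a bounded half-orbit is a compact connected invariant subset of $\{b\cos\theta=0\}$. Each orbit in it is either fixed or contained in $\{x\leq1/2\}$, where the only bounded orbits are the saddles. So bounded half-orbits converge to fixed points. Along a backward half-orbit, $I$ is bounded below, so $x$ is bounded above. If $x$ is unbounded below, the equation for $\sinh x$ gives $x\to-\infty$. This proves (a).

We check that the vector field points strictly out of $D$ at every non-fixed boundary point. On $\{x=0,\ \cos\theta>0\}$, this is clear. On the edges $\psi=0$ and $\psi=\pi$ of $\Delta$, we have $\dot\psi=p-h<0$ and $\dot\psi=p+h>0$, respectively. On the slanted edge, the derivative of $\psi-\pi(2-x)$ is
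$$(p-h\cos\psi)+(B-\pi)\sin\psi.$$
Along this edge, the first term is a smooth function of $\psi\in[0,\pi]$ that is independent of $B$, vanishes at $0$, and is positive at $\pi$. So the sum is positive on $(0,\pi]$ for large $B$. Hence $D$ is backward invariant.

A backward orbit in $D$ can leave $\{x\leq0\}$ only through $\Delta$, and an orbit that enters $\{x<0\}$ from $\Delta$ keeps $\cos\theta<0$ afterwards. The backward orbit of a non-fixed point of $\Delta$ lies in the interior of $\Delta$, where $\cos\theta<0$. It must then converge to $o$. As $\pi<\nu_+$, it is not in the strong unstable manifold. This proves (b).

The stable separatrices that approach the saddles from $\{x>0\}$ do so inside $\Delta$. So a forward half-orbit in the forward invariant set $\Omega$ cannot converge to a fixed point, and it is unbounded. Then $I\to-\infty$ along it, and $x\to\infty$. The last claim of (c) follows from $p+h>0$ on $(0,\infty)$ and $p-h>0$ on $(2,\infty)$.
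\end{proof}

By Lemma \ref{lem:portrait}(a), $\tk$ has a negative limit along every backward half-orbit. The solutions of \eqref{eq:jacobi} that are bounded on $(-\infty,0]$ therefore form an invariant line field $\mathcal E_u\subset Q$. They decay exponentially as $t\to-\infty$, and all other solutions grow exponentially.

The symmetry $\partial_s$ gives the solution $y_0=f\cos\theta$ of \eqref{eq:undamped}, and a corresponding solution $z_0$ of \eqref{eq:jacobi}. It is non-trivial away from the fixed points. If $x\to-\infty$ in backward time, then $z_0$ grows. Near a fixed point, the norm of $\partial_s$ in $Q$ is comparable to that of the vector field \eqref{eq:reduced}. So on an orbit that leaves a fixed point at rate $\nu$,
$$|(z_0,\dot z_0)|=\exp\big((\nu-\tfrac12V\lambda)t+o(|t|)\big)\qquad\text{as }t\to-\infty,$$
with $V\lambda$ evaluated at the fixed point. Since $\nu_-<B/2<\nu_+$, we conclude the following.
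\begin{itemize}
\item[($**$)] Away from the fixed points, $\partial_s$ spans $\mathcal E_u$ exactly on the unstable separatrices of the saddles and on the strong unstable manifold of $o$.
\end{itemize}

\begin{lemma}\label{lem:unstable}
The line field $\mathcal E_u$ is continuous, and it is nowhere vertical on $D$. No orbit contained in $D$ has a non-trivial bounded solution.
\end{lemma}

\begin{proof}
At the fixed points and along (half-)orbits in $\{x\leq0\}$, the function $\tk$ is a negative constant, and the two claims about $D$ are clear. At any other point of $D$, Lemma \ref{lem:portrait}(b) shows that $z_0$ has no zeros for $t<0$ and grows as $t\to-\infty$. Then $\mathcal E_u$ is spanned by
$$z_u(t)=z_0(t)\int_{-\infty}^tz_0^{-2}.$$
We have $z_u(0)\neq0$; if $z_0(0)=0$, this is because $z_u$ and $z_0$ are independent.

If the whole orbit lies in $D$, the formula holds for all $t$. The forward orbit converges to a saddle or has $x\to-\infty$, so eventually $\tk=-1$. If $z_0$ grows as $t\to\infty$, the formula shows that $z_u$ does too. If $z_0$ decays, the independent solution $z_u$ must grow. So $z_u$ is unbounded.

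For continuity, let $v_n\to v$, and let $\zeta_n\in\mathcal E_u(v_n)$ be unit vectors converging to $\zeta$. Let $S_n$ be the maximum of $|\Gamma_t(v_n)\zeta_n|$ over $t\leq0$, attained at $t_n$. If $S_n$ is bounded, then $\zeta\in\mathcal E_u(v)$, as required. Otherwise, along a subsequence, $S_n\to\infty$ and $t_n\to-\infty$. Shift time by $t_n$, divide by $S_n$, and pass to a limit. The function $I$ is uniformly bounded below on the backward orbits of the $v_n$, so the points $\varphi_{t_n}(v_n)$ either subconverge or have $x\to-\infty$. In the second case, we get a non-trivial bounded solution of $\ddot z=z$, which is absurd. In the first, we get a non-trivial bounded solution along an orbit on which $I$ is bounded below. By Lemma \ref{lem:portrait}(c), this orbit lies in $D$, a contradiction.
\end{proof}

\subsection{The outgoing line field}

For $x\geq3$, the function $f$ is constant and $\dot\theta=\mu(\theta)\coloneqq1-\frac12\cos\theta$. Put
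$$T\coloneqq\int_0^{2\pi}\frac{dr}{\mu(r)},\qquad c\coloneqq\frac1T\int_0^{2\pi}\frac{\cos r}{\mu(r)}\,dr>0,$$
and introduce the coordinates $\xi,\sigma\in\R$ and $\alpha\in\R/\Z$ given by
$$\xi\coloneqq x-\int_0^\theta\frac{\cos r-c}{\mu(r)}\,dr,\qquad\sigma\coloneqq s-\int_0^\theta\frac{\sin r}{f\mu(r)}\,dr,\qquad\alpha\coloneqq\frac1T\Big(\int_0^\theta\frac{dr}{\mu(r)}-\frac\xi c\Big).$$
In these coordinates, $F=c\,\partial_\xi$ and $\partial_s=\partial_\sigma$. Fix a large $\xi_0$ and let $\mathcal C\coloneqq\{\xi=\xi_0\}\subset\{x>3\}$. Each orbit that meets $\Omega$ crosses $\mathcal C$ exactly once. We identify $Q$ along $\mathcal C$ with $T\mathcal C$. Let $\mathcal O$ be the orbit of $(x,\theta)=(0,0)$.

\begin{lemma}\label{lem:levels}
There are a sign and a continuous function $\Theta:\R\to\R$ such that $\mathcal E_u$ is spanned along $\mathcal C$ by $\sin\Theta(\alpha)\,\partial_\alpha\pm\cos\Theta(\alpha)\,\partial_\sigma$, and:
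\begin{enumerate}
\item[(a)] $\Theta(\alpha+1)=\Theta(\alpha)+2\pi$;
\item[(b)] $\Theta$ takes the value $0$ exactly three times and the value $\pi$ exactly once;
\item[(c)] $\Theta(\alpha_0)\in(0,\pi)$ for a lift $\alpha_0\in\R$ of the $\alpha$-coordinate of $\mathcal O\cap\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to the cover on which $\theta\in\R$. The preimage of $D$ is connected. By Lemma \ref{lem:unstable}, the angle of $\mathcal E_u$ has a continuous real lift $\vartheta_u$ with values in $(0,\pi)$ on that preimage. This lift is $2\pi$-periodic in $\theta$.

The vector $(z_0,\dot z_0)$ is a positive multiple of $(\cos\theta,-\dot\theta\sin\theta+r\cos\theta)$ for some smooth function $r$. By Lemma \ref{lem:portrait}(c), its angle has a continuous lift $\vartheta_0$ over $\Omega$ such that, for all $j\in\Z$,
$$\vartheta_0\in[j\pi,(j+1)\pi)\quad\Longleftrightarrow\quad\theta+\tfrac\pi2\in[j\pi,(j+1)\pi).$$
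The difference $d\coloneqq\vartheta_0-\vartheta_u$ increases by $2\pi$ when $\theta$ does. Both angles solve the $\pi$-periodic equation \eqref{eq:prufer}. So, along an orbit, $d$ is either a constant multiple of $\pi$ or remains between two consecutive multiples.

By ($**$), the first case occurs on the lifts of exactly four orbits in $\Omega$. These are the unstable separatrix of each saddle that enters $\{x>0\}$, and the two branches of the strong unstable manifold of $o$. Consider the lifts that start at $(0,\pm\pi/2)$ and $(2,\pi/2)$. Near these points, $\vartheta_u\in(0,\pi)$ by continuity. The two separatrices and one of the branches start in $\{|\theta|<\pi/2\}$, so $d=0$ on them. The other branch starts in $\{\pi/2<\theta<3\pi/2\}$, so $d=\pi$ on it. On $\mathcal O$, at the point $(0,0)$, we have $\vartheta_0=\pi/2$ and $\vartheta_u=\pi/4$. So $d\in(0,\pi)$ on this lift of $\mathcal O$.

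Along the lift of $\mathcal C$, the function $d$ thus satisfies (a)--(c). Both $d$ and $\Theta$ measure the angle between $\partial_s$ and $\mathcal E_u$, in two continuous frames of $Q|_{\mathcal C}$. Choose the sign so that they are measured with the same orientation. Then $\Theta$ has a lift that equals $j\pi$ exactly where $d$ does, and lies in $(j\pi,(j+1)\pi)$ exactly where $d$ does, for every $j$.
\end{proof}

\subsection{Joining the two halves}

Let $x_*\coloneqq ncT$ for a large integer $n$. Keep $f,p,b$ on $\{x\leq x_*\}$, and extend them evenly about $x_*$. The map
$$\mathcal R(x,s,\theta)\coloneqq(2x_*-x,s,-\theta)$$
sends the generator $F$ of the resulting thermostat to $-F$. For $3\leq x\leq2x_*-3$, it reads $(\xi,\alpha,\sigma)\mapsto(2x_*-\xi,-\alpha,\sigma)$. Let $\mathcal C'\coloneqq\mathcal R(\mathcal C)$. Along $\mathcal C'$, the solutions that are bounded in forward time form the line field $\mathcal E_s=d\mathcal R(\mathcal E_u)$. It is spanned by $\sin\hat\Theta\,\partial_\alpha\pm\cos\hat\Theta\,\partial_\sigma$, where
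$$\hat\Theta(\alpha)\coloneqq\pi-\Theta(-\alpha).$$
This function satisfies $\hat\Theta(\alpha+1)=\hat\Theta(\alpha)+2\pi$ and $\hat\Theta(-\alpha_0)\in(0,\pi)$. It takes the value $0$ once and the value $\pi$ three times. Note that it does not depend on $n$.

\begin{lemma}\label{lem:matching}
There is a diffeomorphism $\Phi(\alpha,\sigma)=(\beta(\alpha),\sigma+\chi(\alpha))$ of $\R/\Z\times\R$, with $\beta'>0$ and $\beta(\alpha_0)=-\alpha_0$, such that $d\Phi(\mathcal E_u)$ is everywhere transverse to $\mathcal E_s$.
\end{lemma}

\begin{proof}
Consider the finite sets
$$A_j\coloneqq\Theta^{-1}(j\pi)\cap(\alpha_0,\alpha_0+1),\qquad\hat A_j\coloneqq\hat\Theta^{-1}(j\pi)\cap(-\alpha_0,-\alpha_0+1).$$
On these intervals, both functions run from $(0,\pi)$ to $(2\pi,3\pi)$. The function $\Theta$ takes each odd multiple of $\pi$ exactly once on $\R$. Therefore only $A_0,A_1,A_2$ can be non-empty, $A_1$ is a single point, and $A_0<A_1<A_2$. Likewise, only $\hat A_1,\hat A_2,\hat A_3$ can be non-empty, $\hat A_2$ is a single point, and $\hat A_1<\hat A_2<\hat A_3$. Choose an increasing diffeomorphism $\beta$ of $\R$, commuting with the unit translation, such that $\beta(\alpha_0)=-\alpha_0$ and the sets occur in the order
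$$\beta(A_0)<\hat A_1<\beta(A_1)<\hat A_2<\beta(A_2)<\hat A_3.$$
Going through this list, we find that, for every $j\in\Z$,
\begin{equation}\label{eq:interlace}
\Theta=j\pi\ \Rightarrow\ \hat\Theta\circ\beta\in(j\pi,(j+1)\pi),\qquad\hat\Theta\circ\beta=j\pi\ \Rightarrow\ \Theta\in((j-1)\pi,j\pi).
\end{equation}

The pullback of $\mathcal E_s$ by $\Phi$ is described by an angle $\Theta_\chi$. This angle equals $\hat\Theta\circ\beta$ where the latter is in $\pi\Z$. Elsewhere, it lies in the same component of $\R\setminus\pi\Z$ and satisfies
$$\cot\Theta_\chi=\beta'\cot(\hat\Theta\circ\beta)\mp\chi'.$$
It suffices to arrange that $\Theta<\Theta_\chi<\Theta+\pi$. This is an open condition on the pair $(\alpha,\chi'(\alpha))$.

At the finitely many points per period covered by \eqref{eq:interlace}, the condition holds for every value of $\chi'(\alpha)$. At any other point, \eqref{eq:interlace} shows that $\hat\Theta\circ\beta$ lies either in the same component of $\R\setminus\pi\Z$ as $\Theta$ or in the next one. The condition then reads $\cot\Theta_\chi<\cot\Theta$ or $\cot\Theta_\chi>\cot\Theta$, respectively. So the admissible values of $\chi'(\alpha)$ form a half-line, whose direction depends on the case.

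Since the sets of admissible values are convex and non-empty, a partition of unity gives a smooth periodic admissible function. Both directions of half-line occur, one on each side of $A_1$. By adding a multiple of a bump function on the appropriate side, we can therefore make the mean zero. Let $\chi$ be a primitive of the result.
\end{proof}

\begin{proposition}\label{prop:model}
There is a thermostat on $(\R^2,dx^2+f^2ds^2)$, invariant under translations in $s$, with the following properties.
\begin{enumerate}
\item[(a)] For $x\leq1/2$, we have $\lambda=0$ and $f=\cosh x$. For $x\geq2x_*-1/2$, we have $\lambda=0$ and $f=\cosh(x-2x_*)$.
\item[(b)] No orbit has a non-trivial bounded solution of \eqref{eq:jacobi}.
\item[(c)] Some orbit segment crosses the strip $\{0\leq x\leq2x_*\}$, is perpendicular to both of its sides, and contains a pair of conjugate points.
\end{enumerate}
\end{proposition}

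\begin{proof}
Write $\Phi$ as the time-one map of a time-dependent vector field $Z_r$ on $\R/\Z\times\R$ that is independent of $\sigma$ and vanishes for $r$ near $0$ and $1$. Let $\ell\coloneqq2x_*-2\xi_0$. Between $\mathcal C$ and $\mathcal C'$, replace $F=c\,\partial_\xi$ by
$$Y\coloneqq c\,\partial_\xi+\frac c\ell\,Z_{(\xi-\xi_0)/\ell},$$
and put $Y\coloneqq F$ elsewhere. The flow of $Y$ carries $\mathcal C$ to $\mathcal C'$ by the map $\Phi$.

The change of coordinates $(x,s,\theta)\mapsto(\xi,\alpha,\sigma)$ and its inverse have bounded derivatives, independently of $n$. So $Y-F$ is $O(1/\ell)$ in the $\mathcal C^1$-norm. For large $n$, Lemma \ref{lem:normalize} turns $Y$ into a thermostat. The map $\Psi$ commutes with translations in $s$ and is the identity wherever $Y=F$. This gives (a).

An orbit either stays on the left of $\mathcal C$, stays on the right of $\mathcal C'$, or crosses both. In the first case it lies in $D$, and Lemma \ref{lem:unstable} applies. The second case is its mirror image. In the third case, a bounded solution corresponds to a vector of $\mathcal E_u$ that $d\Phi$ sends into $\mathcal E_s$, so it is trivial by Lemma \ref{lem:matching}. This gives (b).

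Since $\beta(\alpha_0)=-\alpha_0$, the orbit $\mathcal O$ continues beyond $\mathcal C'$ as a translate of its mirror image. It therefore meets both $\{x=0\}$ and $\{x=2x_*\}$ with $\theta=0$. Between $\mathcal C$ and $\mathcal C'$, the flow of $Y$ satisfies $\dot\theta\geq1/4$ and $\dot x=\cos\theta+O(1/\ell)$ for a time $\ell/c$. For large $n$, the function $\dot x$ thus vanishes at least twice. At those times, the invariant vector $\partial_s$ is vertical modulo $Y$. This gives (c).
\end{proof}

\subsection{Closing up the surface}

\begin{proof}[Proof of Theorem \ref{thm:realization}(b)]
The sphere and the torus were treated in \S\ref{sec:green} and \S\ref{sec:explicit}, so let the genus be $G\geq2$. For $L>0$, take a hyperbolic surface of genus $G-1$ with two geodesic boundary components of length $L$. By the collar lemma \cite[Chapter 4]{Bu}, these have disjoint collars isometric to $[0,W)\times\R/L\Z$ with the metric $dx^2+\cosh^2x\,ds^2$, where $W\to\infty$ as $L\to0$.

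Attach the cylinder $[0,2x_*]\times\R/L\Z$ from Proposition \ref{prop:model} to the two boundary components, respecting orientations, and extend $\lambda$ by zero. We obtain a smooth thermostat on a closed surface $M_L$ of genus $G$. A shortest arc between the two boundary components is a geodesic perpendicular to both. We choose the rotations in the two gluings so that this arc and the segment from Proposition \ref{prop:model}(c) join up. They form a closed orbit with conjugate points.

We claim that the thermostat is projectively Anosov for small $L$. If not, Theorem \ref{thm:criterion}(a) gives lengths $L_j\to0$, vectors $v_j\in SM_{L_j}$, and solutions $z_j$ along their orbits with $\sup|z_j|=1$ and $|z_j(0)|\geq1/2$. The functions $\tk$ are uniformly bounded, so a subsequence of the $z_j$ converges locally uniformly to a non-zero bounded function $z$.

Suppose that the distance from $\pi(v_j)$ to the inserted cylinder tends to infinity along a further subsequence. As $\tk=-1$ outside the cylinder, we get $\ddot z=z$, which is impossible. So this distance is bounded. Since $W\to\infty$, longer and longer orbit segments centered at $v_j$ lift to the model of Proposition \ref{prop:model}. After translating in $s$, they subconverge to an orbit of the model, and $z$ solves \eqref{eq:jacobi} along it. This contradicts Proposition \ref{prop:model}(b).
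\end{proof}

\begin{thebibliography}{DFLY16}

\bibitem[ADN12]{ADN} M.~Asaoka, E.~Dufraine, and T.~Noda. Homotopy classes of total foliations and bi-contact structures on three-manifolds. arXiv:0706.1879; \emph{Comment. Math. Helv.}, 87, 2012.

\bibitem[AM26]{AM} R.~Assouline and M.~Mazzucchelli. Klingenberg's theorem on Anosov geodesic flows. arXiv:2608.09668, 2026.

\bibitem[BBY17]{BBY} F.~Béguin, C.~Bonatti, and B.~Yu. Building Anosov flows on 3-manifolds. \emph{Geom. Topol.}, 21(3):1837--1930, 2017.

\bibitem[BDV05]{BDV} C.~Bonatti, L.~J. Díaz, and M.~Viana. \emph{Dynamics Beyond Uniform Hyperbolicity}. Springer, 2005.

\bibitem[Bus92]{Bu} P.~Buser. \emph{Geometry and Spectra of Compact Riemann Surfaces}. Birkhäuser, 1992.

\bibitem[DFLY16]{DFLY} D.~Damanik, J.~Fillman, M.~Lukic, and W.~Yessen. Characterizations of uniform hyperbolicity and spectra of CMV matrices. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 9(4):1009--1023, 2016.

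\bibitem[DP07]{DP} N.~S. Dairbekov and G.~P. Paternain. Entropy production in Gaussian thermostats. \emph{Comm. Math. Phys.}, 269(2):533--543, 2007.

\bibitem[Ebe73]{Eb} P.~Eberlein. When is a geodesic flow of Anosov type? I. \emph{J. Differential Geom.}, 8(3):437--463, 1973.

\bibitem[EM25a]{EM1} J.~Echevarría Cuesta and J.~Marshall Reber. Thermostats without conjugate points. arXiv:2501.01923, 2025.

\bibitem[EM25b]{EM2} J.~Echevarría Cuesta and J.~Marshall Reber. On the creation of conjugate points for thermostats. arXiv:2504.17153, 2025.

\bibitem[Hoz26]{Ho} S.~Hozoori. Bi-contact plugs and dynamical hyperbolicity. arXiv:2610.11243, 2026.

\bibitem[Kli74]{Kl} W.~Klingenberg. Riemannian manifolds with geodesic flow of Anosov type. \emph{Ann. of Math.}, 99(1):1--13, 1974.

\bibitem[LP13]{LP} I.~Latosinski and E.~Pujals. Dynamical properties of Gaussian thermostats. arXiv:1310.8542, 2013.

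\bibitem[Ma\~n87]{Ma} R.~Mañé. On a theorem of Klingenberg. In \emph{Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. Ser. 160, pages 319--345. Longman, 1987.

\bibitem[MP19]{MP} T.~Mettler and G.~P. Paternain. Holomorphic differentials, thermostats and Anosov flows. \emph{Math. Ann.}, 373:553--580, 2019.

\bibitem[Nod00]{No} T.~Noda. Projectively Anosov flows with differentiable (un)stable foliations. \emph{Ann. Inst. Fourier}, 50(5):1617--1647, 2000.

\bibitem[SS74]{SS} R.~J. Sacker and G.~R. Sell. Existence of dichotomies and invariant splittings for linear differential systems I. \emph{J. Differential Equations}, 15:429--458, 1974.

\bibitem[Woj00]{Wo} M.~P. Wojtkowski. Magnetic flows and Gaussian thermostats on manifolds of negative curvature. \emph{Fund. Math.}, 163(2):177--191, 2000.

\end{thebibliography}

\end{document}
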